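\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\New}{New}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title[Reducibility of random polynomials]{Reducibility of random polynomials in several variables}
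\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that a polynomial of large degree in two or more variables, with independent identically distributed coefficients, is reducible over the complex numbers. The law of the coefficients can be any non-degenerate law on a finitely generated field, for instance any law on the integers or on a finite set. We prove three results. First, a polynomial with $N$ random coefficients has at most one non-cyclotomic factor, outside an event of probability $\exp(-cN/(\log N)^4)$. Second, a random form is irreducible with this probability if its coefficients cannot vanish, and otherwise its probability of being reducible is asymptotic to that of being divisible by a variable. Third, for polynomials with coefficients $\pm1$ and degree $D-1$ in each variable, we determine the asymptotic probability of reducibility for all composite $D$; it is governed by the least prime factor of $D$.
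\end{abstract}

\maketitle

\section{Introduction}

A random polynomial is expected to be irreducible unless it has an obvious reason to factor. In one variable, this expectation goes back to a conjecture of Odlyzko and Poonen on polynomials with coefficients $0$ and $1$ \cite{OP93}, and it has guided much work in probabilistic number theory \cite{Kon99,BV19,BKK23}. In its quantitative form, it predicts that the probability of reducibility is accounted for by the factors of the lowest possible degree; see \cite[Heuristic~1.1]{BBB18}. In this work, we address the corresponding problem in several variables, where the geometrically meaningful notion is irreducibility over $\bbC$.

Let $n\geq 2$ and let $\Delta\subseteq\bbR^n$ be a compact convex set with nonempty interior. Let $\mu$ be a probability measure which is concentrated on a finitely generated subfield $K$ of $\bbC$ and is not a point mass. No condition on its moments is imposed. The \emph{random polynomial} associated to these data is
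\begin{equation}\label{eq: model}
f=\sum_{\alpha\in d\Delta\cap\bbZ^n}\xi_\alpha x^\alpha ,
\end{equation}
where the $\xi_\alpha$ are independent with law $\mu$, and $d$ tends to infinity. If $\Delta$ is the standard simplex, $f$ is a dehomogenized random form of degree $d$; forms of large degree with random signs are studied in \cite{BS25,OS26}. If $\Delta$ is the unit cube and $\mu$ is uniform on $\{\pm1\}$, we call $f$ a random \emph{Littlewood polynomial}; for $n=2$, this is the model of \cite{BK17}.

The obvious factors of $f$ are the monomials and the \emph{cyclotomic} factors $x^a-\zeta$, where $\zeta$ is a root of unity. See Section~\ref{subsec: laurent} for the terminology. Our results are the following.
\begin{itemize}[leftmargin=\parindent]
\item For every $\Delta$ and $\mu$, the probability that $f$ has more than one irreducible factor over $\bbC$ besides the obvious ones is at most $\exp(-cd^n/(\log d)^4)$. Up to the logarithmic factor, the exponent is the best possible. See Theorem~\ref{thm: main}.
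\item A random form of degree $d$ in $n+1\geq3$ variables is reducible with probability at most $\exp(-cd^n/(\log d)^4)$ if $\mu(0)=0$, and with probability
\[
(n+1+o(1))\,\mu(0)^{\binom{d+n-1}{n-1}}
\]
otherwise. See Theorem~\ref{thm: forms}.
\item We give an asymptotic formula for the probability that a Littlewood polynomial of degree $D-1$ in each variable is reducible, for composite $D$. For instance, in two variables and for even $D$, the probability is
\[
\bigl(4e^{-1/4}+o(1)\bigr)\Bigl(\frac{2}{\pi D}\Bigr)^{D/2}.
\]
See Theorem~\ref{thm: littlewood}. For prime $D$ the formula is false, and we obtain only an upper bound; see Remark~\ref{rmk: prime}.
\end{itemize}

The closest earlier result is due to Bary-Soroker and Kozma \cite{BK17}. They specialize one variable to $2$ and apply an argument of Rivin, showing that a bivariate Littlewood polynomial is reducible over $\bbQ$ with probability $O(D^32^{-D})$. To our knowledge, the true rate of decay had not been determined. In one variable, Konyagin \cite{Kon99} excluded non-cyclotomic factors of degree up to $cd/\log d$ for coefficients $0$ and $1$. Breuillard and Varj\'u \cite{BV19} treated general laws on $\bbZ$ under the Riemann hypothesis for Dedekind zeta functions, and unconditional results for many laws are given in \cite{BKK23}. Recently, Kogler \cite{Kog26} proved the Odlyzko--Poonen conjecture, with an almost exponential bound for the probability that the non-cyclotomic part is reducible. Through the Kronecker substitution, such univariate theorems give information on factorizations over $\bbQ$ when $\Delta$ is a cube. They do not apply directly to forms, or to factorizations over $\bbC$, and we do not use them.

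The proof is based on the restriction to a single hyperplane $x_1=\omega$, where $\omega$ is a root of unity of prime order $m$, and $m$ is somewhat larger than half the degree of $f$ in $x_1$. This hyperplane is generic for the smaller of two factors of $f$, which can be recovered from its restriction up to few choices. On the other hand, it is special for $f$: the restriction does not change if one exchanges the coefficients of $x^\alpha$ and $x_1^mx^\alpha$. Therefore, one can list the possible factors while a positive proportion of the coefficients is still random. Each member of the list is then excluded with a lower bound for the Mahler measure, as in the univariate arguments of \cite{Kon99,BV19}.

\section{Preliminaries}\label{sec: preliminaries}

Throughout the paper, $n$, $\Delta$, $\mu$ and $K$ are fixed, and $d$ is sufficiently large. The letters $c$ and $C$ denote positive constants which depend only on the fixed data and may change at each occurrence. Write $A_d=d\Delta\cap\bbZ^n$, so that $cd^n\leq|A_d|\leq Cd^n$. We denote by $\Phi_k$ the $k$-th cyclotomic polynomial and by $\varphi(k)$ its degree. The zero polynomial is regarded as reducible.

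The field $K$ is a finite extension of a purely transcendental extension $K'$ of $\bbQ$. Hence, if $L$ is a finite extension of $K$ and $E\subseteq L$ is a number field, then
\begin{equation}\label{eq: number fields}
[E:\bbQ]=[EK':K']\leq[L:K']\leq C\,[L:K].
\end{equation}

\subsection{Laurent polynomials and their factors}\label{subsec: laurent}
Unless stated otherwise, divisibility refers to the factorial ring $R=\bbC[x_1^{\pm1},\dots,x_n^{\pm1}]$, whose units are the nonzero multiples of monomials. An irreducible element of $R$ is \emph{cyclotomic} if, up to a unit, it equals $x^a-\zeta$ for a primitive vector $a\in\bbZ^n$ and a root of unity $\zeta$. Equivalently, its zero set in $(\bbC^*)^n$ is a translate of a subtorus by a torsion point.

Let $\New(g)$ be the Newton polytope of a nonzero $g\in R$, and recall that $\New(gh)=\New(g)+\New(h)$. The sum of the widths of $\New(g)$ in the coordinate directions is additive under products, and it is at least one if $g$ is not a unit. In particular, a nonzero Laurent polynomial supported in $[-Cd,Cd]^n$ has at most $Cd$ irreducible factors, counted with multiplicity.

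Write $t=x_1$ and $y=(x_2,\dots,x_n)$, and expand
\[
g=\sum_{\beta\in\bbZ^{n-1}}g_\beta(t)\,y^\beta .
\]
The $g_\beta$ are the \emph{rows} of $g$. The \emph{lowest row} is the nonzero row whose index is lexicographically least; the lowest row of a product is the product of the lowest rows. We say that $g$ is \emph{normalized} if its lowest row is $g_0$, and $g_0$ is a polynomial in $t$ with constant term $1$. Every nonzero element of $R$ has exactly one normalized associate. A normalized divisor of a nonzero polynomial supported on $A_d$ is supported in $[-Cd,Cd]^n$, because its Newton polytope contains the origin and lies in a translate of $d\Delta$.

For a compact convex set $P\subseteq\bbR^n$, let $\lambda(P)$ be the length of a longest segment in $P$ parallel to $e_1=(1,0,\dots,0)$. Set $\lambda=\lambda(\Delta)>0$ and $\lambda(g)=\lambda(\New(g))$. The exponents occurring in a row of $g$ differ by at most $\lambda(g)$. Since $\lambda(P+Q)\geq\lambda(P)+\lambda(Q)$, if $f\neq0$ is supported on $A_d$ and $g_1\cdots g_r$ divides $f$, then
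\begin{equation}\label{eq: chords}
\lambda(g_1)+\cdots+\lambda(g_r)\leq\lambda d .
\end{equation}

\begin{definition}
A \emph{short factor} of a nonzero polynomial $f$ supported on $A_d$ is a normalized irreducible divisor $g$ of $f$ with $\lambda(g)\leq\lambda d/2$.
\end{definition}

Suppose that $f$ has coefficients in $K$ and let $g$ be a normalized irreducible divisor of $f$. The coefficients of $g$ are algebraic over $K$; let $K_g$ be the extension of $K$ that they generate. The $[K_g:K]$ conjugates of $g$ over $K$ are distinct normalized irreducible divisors of $f$, all with the same support. Therefore
\begin{equation}\label{eq: conjugates}
[K_g:K]\leq Cd\qquad\text{and}\qquad[K_g:K]\,\lambda(g)\leq\lambda d .
\end{equation}

\subsection{Mahler measure and anticoncentration}
The \emph{Mahler measure} $M(h)$ of a nonzero $h\in R$ is the exponential of the mean of $\log|h|$ over the torus $|x_1|=\cdots=|x_n|=1$. It is multiplicative, it is bounded above by the sum of the absolute values of the coefficients, and it is at least $1$ if the coefficients are integers; see \cite[Chapter~3]{EW99}. We use the following weak form of a theorem of Amoroso and David, which extends Dobrowolski's bound \cite{Dob79} to several variables.

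\begin{theorem}[\cite{AD00}]\label{thm: amoroso david}
For every $n$ there is $c_n>0$ with the following property. Let $P\in\bbZ[x_1,\dots,x_n]$ be irreducible, and suppose that its zero set in $(\bbC^*)^n$ has an irreducible component which is not a translate of a subtorus by a torsion point. Then
\[
\log M(P)\geq\frac{c_n}{\bigl(\log(2+\deg P)\bigr)^3}.
\]
\end{theorem}

The Kolmogorov--Rogozin inequality \cite{Rog61} implies that a sum of $s$ independent real random variables, none of which has an atom of mass larger than $\rho<1$, has no atom of mass larger than $C/\sqrt{(1-\rho)s}$. We record a consequence.

\begin{lemma}\label{lemma: anticoncentration}
Let $\xi_1,\dots,\xi_s$ be independent with law $\mu$, where $s\geq1$, and let $z_1,\dots,z_s\in\bbC^*$. Then $\bbP(z_1\xi_1+\cdots+z_s\xi_s=0)\leq(s+1)^{-c}$.
\end{lemma}
\begin{proof}
Let $\rho<1$ be the largest mass of an atom of $\mu$. Conditioning on $\xi_2,\dots,\xi_s$ shows that the probability is at most $\rho$. Applying a real linear functional on $\bbC$ which is injective on each of the countable sets $z_jK$, and then the Kolmogorov--Rogozin inequality, shows that it is at most $C/\sqrt s$. The minimum of the two bounds is at most $(s+1)^{-c}$.
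\end{proof}

\section{Recovering a factor from a hyperplane section}\label{sec: sections}

This section is deterministic. We show that a short factor is determined, up to few choices, by the restriction to a suitable hyperplane. Define
\[
\calP_d=\{m\text{ prime}:0.6\,\lambda d\leq m\leq0.7\,\lambda d\}.
\]
By the prime number theorem, $|\calP_d|\geq cd/\log d$. Every $m\in\calP_d$ satisfies
\begin{equation}\label{eq: m large}
m-1>\lambda d/2 .
\end{equation}
Write $\omega_m=e^{2\pi i/m}$.

\begin{definition}\label{def: adapted}
Let $f\neq0$ be supported on $A_d$, with coefficients in $K$, and let $g$ be a short factor of $f$. A prime $m\in\calP_d$ is \emph{adapted} to $(f,g)$ if the following conditions hold:
\begin{enumerate}[label=(\roman*)]
\item $\Phi_m$ is irreducible over $K_g$;
\item $f(\omega_m,y)\neq0$;
\item the coefficients of $g(\omega_m,y)$ generate $K_g(\omega_m)$ over $K(\omega_m)$.
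\end{enumerate}
\end{definition}

The last condition is automatic if $g$ has coefficients in $K$. It is needed to treat factorizations over $\bbC$.

\begin{lemma}\label{lemma: adapted exists}
For every pair $(f,g)$ as in Definition~\ref{def: adapted}, there is an adapted prime.
\end{lemma}
\begin{proof}
Write $L=K_g$. We show that at most $C\log d$ elements of $\calP_d$ are not adapted.

If (i) fails for $m$, then $L\cap\bbQ(\omega_m)\neq\bbQ$. Cyclotomic fields of coprime conductors are linearly disjoint. Hence, if (i) fails for $r$ primes, $L$ contains a number field of degree at least $2^r$. By \eqref{eq: number fields} and \eqref{eq: conjugates}, we obtain $r\leq C\log d$.

Suppose that (i) holds and (ii) fails. Then $\Phi_m$ is irreducible over $K$, so it divides every row of $f$. A nonzero row has at most $\lambda d$ roots in $\bbC^*$. By \eqref{eq: m large}, this happens for at most one $m$.

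To treat (iii), consider the set
\[
Z=\{z\in\bbC^*:g'(z,y)=g(z,y)\text{ for some conjugate $g'\neq g$ of $g$ over $K$}\}.
\]
For each such $g'$, the difference $g'-g$ has a nonzero row. This row has at most $\lambda(g)$ roots in $\bbC^*$, because $g$ and $g'$ have the same support. By \eqref{eq: conjugates}, we deduce $|Z|\leq\lambda d$.

Now suppose that (i) holds and (iii) fails. Then there is a $K(\omega_m)$-embedding $\sigma$ of $L(\omega_m)$ into $\bbC$, different from the inclusion, which fixes the coefficients of $g(\omega_m,y)$. It is not the identity on $L$, so $g'=\sigma(g)$ is different from $g$, and $g'(\omega_m,y)=g(\omega_m,y)$. Therefore $\omega_m\in Z$. The set $Z$ consists of elements algebraic over $K$, and it is stable under the absolute Galois group of $L$, since this group fixes $g$ and permutes its other conjugates. By (i), $Z$ contains all the $m-1$ primitive $m$-th roots of unity. Again by \eqref{eq: m large}, this happens for at most one $m$.
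\end{proof}

\begin{proposition}\label{prop: list}
Let $m\in\calP_d$. Let $\calF$ be a set of nonzero Laurent polynomials supported on $A_d$, with coefficients in $K$, such that:
\begin{enumerate}[label=(\alph*)]
\item the restriction $f(\omega_m,y)$ is the same for all $f\in\calF$;
\item for every $\beta$, the row $f_\beta$ takes at most $2^{\lambda d+1}$ values as $f$ varies in $\calF$.
\end{enumerate}
Then there are at most $\exp(Cd^{n-1}\log d)$ polynomials $g$ such that, for some $f\in\calF$, $g$ is a short factor of $f$ and $m$ is adapted to $(f,g)$.
\end{proposition}
\begin{proof}
Write $\omega=\omega_m$ and let $\psi\in\bbC[y^{\pm1}]$ be the common restriction. We may assume $\psi\neq0$, otherwise there is no such $g$. We reconstruct $g$ in four steps, and we count the choices made in each of them.
\begin{enumerate}[label=(\arabic*),leftmargin=20pt]
\item \emph{The lowest row.} The polynomial $g_0$ has constant term $1$, and it divides a nonzero row of an element of $\calF$. By (b), there are at most $Cd^{n-1}2^{\lambda d}$ such rows, and each has at most $2^{\lambda d}$ divisors up to units. So there are at most $e^{Cd}$ choices for $g_0$.

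\item \emph{The restriction.} The polynomial $g_0$ has coefficients in $K_g$ and degree at most $\lambda d/2<m-1$. By condition (i), $g_0(\omega)\neq0$. Therefore $\gamma=g(\omega,y)$ is a divisor of $\psi$ whose lexicographically least term is the constant $g_0(\omega)$. Since $\psi$ has at most $2^{Cd}$ divisors up to units, there are at most $2^{Cd}$ choices for $\gamma$.

\item \emph{The field of definition.} By condition (iii), $\gamma$ determines the field $L'=K_g(\omega)$, which has degree at most $Cd^2$ over $K$. The extension $L'/K_g$ is cyclic, so $K_g$ is the fixed field of a single $K$-automorphism of $L'$. Hence there are at most $Cd^2$ choices for $K_g$.

\item \emph{The remaining rows.} For every $\beta$ in $[-Cd,Cd]^{n-1}$, specify whether $g_\beta$ vanishes and, if not, the least exponent $o_\beta$ occurring in it. There are at most $\exp(Cd^{n-1}\log d)$ choices. Then $t^{-o_\beta}g_\beta$ is a polynomial over $K_g$ of degree smaller than $m-1$, and its value at $\omega$ is given by $\gamma$. By condition (i), this value determines it.
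\end{enumerate}
Multiplying the four bounds concludes the proof.
\end{proof}

\section{Non-cyclotomic factors of random polynomials}\label{sec: main}

In this section, we prove the main result.

\begin{theorem}\label{thm: main}
Let $f$ be the random polynomial \eqref{eq: model}. With probability at least
\[
1-\exp\Bigl(-\frac{c\,d^n}{(\log d)^4}\Bigr),
\]
the polynomial $f$ is nonzero and has at most one non-cyclotomic irreducible factor in $\bbC[x_1^{\pm1},\dots,x_n^{\pm1}]$, counted with multiplicity.
\end{theorem}

We first consider a single candidate factor. The next result is a version in several variables of an argument used in \cite{Kon99,BV19}. The count of exceptional primes in its proof is due to Dobrowolski \cite{Dob79}.

\begin{proposition}\label{prop: dissociated}
Let $g\in R$ be irreducible and non-cyclotomic, and let $S\subseteq A_d$. There is a subset $S'\subseteq S$ with $|S'|\geq c|S|/(\log d)^4$ such that $g$ divides no nonzero Laurent polynomial supported on $S'$ with coefficients in $\{0,\pm1\}$. The constant $c$ does not depend on $g$.
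\end{proposition}
\begin{proof}
Assume that $g$ is normalized. If $g$ divides no nonzero integer Laurent polynomial supported on $A_d$, take $S'=S$. Otherwise, $g$ divides an irreducible $P\in\bbZ[x_1,\dots,x_n]$ of degree at most $Cd$. In this case $g$ has algebraic coefficients and, up to a unit of $R$, $P$ is the product of the conjugates of $g$ over $\bbQ$. There are at most $Cd$ of these. By Theorem~\ref{thm: amoroso david},
\begin{equation}\label{eq: mahler lower}
\log M(P)\geq c/(\log d)^3 .
\end{equation}

Since $g$ is not a unit, its support contains two exponents $\alpha,\alpha'$ with $k=\alpha_i-\alpha'_i\neq0$ for some $i$; note that $|k|\leq Cd$. Let $\kappa$ be the ratio between the coefficients of $x^\alpha$ and $x^{\alpha'}$. It is an algebraic number of degree at most $Cd$. For $h\in R$ and a root of unity $\eta$, let $h^{[\eta]}$ be the result of substituting $\eta x_i$ for $x_i$ in $h$.

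Call a prime $p$ \emph{exceptional} if $P$ and $P^{[\eta]}$ have a common factor for some $\eta$ of order $p$. We claim that there are at most $C\log d$ exceptional primes. The primes dividing $k$ satisfy this bound. If $p\nmid k$ is exceptional, then $g_1^{[\eta]}$ and $g_2$ are associates for two conjugates $g_1,g_2$ of $g$. They have the same support, so they are proportional. Comparing the coefficients of $x^\alpha$ and $x^{\alpha'}$, we find two conjugates of $\kappa$ whose ratio $\eta^k$ has order $p$. Suppose that this holds for distinct primes $p_1,\dots,p_r$, and set $\kappa_j=\kappa^{p_1\cdots p_j}$, with $\kappa_0=\kappa$. Then $\kappa_{j-1}$ has two distinct conjugates with the same $p_j$-th power, so $\bbQ(\kappa_j)$ is a proper subfield of $\bbQ(\kappa_{j-1})$. We obtain $2^r\leq Cd$, which proves the claim.

By the claim, \eqref{eq: mahler lower} and the prime number theorem, there is a non-exceptional prime $p\leq C(\log d)^4$ such that
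\begin{equation}\label{eq: choice of p}
M(P)^p>|A_d| .
\end{equation}
Partition $S$ according to the residue of the $i$-th coordinate modulo $p$, and let $S'$ be a largest class.

Suppose that $g$ divides a nonzero $Q$ supported on $S'$ with coefficients in $\{0,\pm1\}$. Then $P$ divides $Q$. For every $\eta$ with $\eta^p=1$, the polynomial $Q^{[\eta]}$ is a scalar multiple of $Q$, so $P^{[\eta]}$ divides $Q$ as well. These $p$ polynomials are pairwise coprime, hence
\[
H=\prod_{\eta^p=1}P^{[\eta]}
\]
divides $Q$. The polynomial $H$ has integer coefficients, by Galois invariance. It is primitive, because each $P^{[\eta]}$ is nonzero modulo every maximal ideal of $\bbZ[e^{2\pi i/p}]$. By Gauss's Lemma, $Q/H$ has integer coefficients. Therefore
\[
M(P)^p=M(H)\leq M(Q)\leq|A_d|,
\]
in contradiction with \eqref{eq: choice of p}.
\end{proof}

We now combine Proposition~\ref{prop: dissociated} with the results of Section~\ref{sec: sections}.

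\begin{proof}[Proof of Theorem~\ref{thm: main}]
The probability that $f=0$ is $\mu(0)^{|A_d|}\leq e^{-cd^n}$. For $m\in\calP_d$, let $\calB_m$ be the event that $f$ is nonzero and has a non-cyclotomic short factor $g$ such that $m$ is adapted to $(f,g)$. If $f\neq0$ has two non-cyclotomic irreducible factors, then by \eqref{eq: chords} one of them is short after normalization, and by Lemma~\ref{lemma: adapted exists} some $\calB_m$ occurs. Since $|\calP_d|\leq Cd$, it suffices to bound $\bbP(\calB_m)$ for a fixed $m$.

Let
\[
E=\{\alpha\in A_d:\alpha+me_1\in A_d\}.
\]
The pairs $\{\alpha,\alpha+me_1\}$ with $\alpha\in E$ are disjoint, because $2m>\lambda d$. Moreover $|E|\geq cd^n$. Indeed, choose $w$ such that the segment $[w,w+\lambda e_1]$ lies in $\Delta$. By convexity, $0.7w+0.3\Delta+se_1\subseteq\Delta$ for $0\leq s\leq0.7\lambda$, so $E$ contains all lattice points of $d(0.7w+0.3\Delta)$.

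The measure $\mu$ is atomic, since $K$ is countable. Fix two distinct atoms $u,v$, and define the random set
\[
S=\bigl\{\alpha\in E:\{\xi_\alpha,\xi_{\alpha+me_1}\}=\{u,v\}\bigr\}.
\]
The elements of $E$ belong to $S$ independently, each with probability $2\mu(u)\mu(v)$. By Chernoff's inequality,
\begin{equation}\label{eq: chernoff}
\bbP\bigl(|S|<\mu(u)\mu(v)|E|\bigr)\leq e^{-cd^n}.
\end{equation}
Let $f^\flat$ be obtained from $f$ by replacing $(\xi_\alpha,\xi_{\alpha+me_1})$ with $(u,v)$ for every $\alpha\in S$. Then $f^\flat$ determines $S$, and
\begin{equation}\label{eq: switching}
f=f^\flat+(v-u)(1-t^m)\sum_{\alpha\in S}\eps_\alpha x^\alpha
\end{equation}
for unique $\eps_\alpha\in\{0,1\}$. Exchanging two coefficients does not change the probability of an outcome. Therefore, conditionally on $f^\flat$, the vector $(\eps_\alpha)$ is uniformly distributed in $\{0,1\}^S$.

Fix a value of $f^\flat$ with $|S|\geq\mu(u)\mu(v)|E|$, and let $\calF$ be the set of nonzero polynomials of the form \eqref{eq: switching}. They have the same restriction to $t=\omega_m$, and each row involves at most $\lambda d+1$ of the $\eps_\alpha$. By Proposition~\ref{prop: list}, there is a list of at most $\exp(Cd^{n-1}\log d)$ irreducible non-cyclotomic polynomials, depending only on $f^\flat$, such that $\calB_m$ can occur only if a member of the list divides $f$.

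Let $g$ be a member of the list, and let $S'\subseteq S$ be given by Proposition~\ref{prop: dissociated}. Fix the $\eps_\alpha$ with $\alpha\in S\setminus S'$. If two choices of the remaining ones gave multiples of $g$, then $g$ would divide $(1-t^m)Q$ for a nonzero $Q$ supported on $S'$ with coefficients in $\{0,\pm1\}$. This is impossible, because all irreducible factors of $1-t^m$ are cyclotomic and $g$ does not divide $Q$. Hence $g$ divides $f$ with conditional probability at most $2^{-|S'|}$. Together with \eqref{eq: chernoff}, this gives
\[
\bbP(\calB_m)\leq e^{-cd^n}+\exp\Bigl(Cd^{n-1}\log d-\frac{c\,d^n}{(\log d)^4}\Bigr),
\]
and the theorem follows.
\end{proof}

\begin{remark}\label{rmk: optimal}
The exponent in Theorem~\ref{thm: main} cannot grow faster than $d^n$. For instance, for $d\geq2$ the polynomial $h(t)=t^d-t^{d-1}-\cdots-1$ has a real root larger than $1$. So $h(x_1)\cdots h(x_n)$ is a Littlewood polynomial with at least two non-cyclotomic factors, and it occurs with probability $2^{-(d+1)^n}$.
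\end{remark}

\section{Sharp estimates for forms and Littlewood polynomials}

Theorem~\ref{thm: main} reduces the study of reducibility to that of the obvious factors. In this final section, we estimate their contribution. We use repeatedly the following criterion, which is clear after a monomial change of coordinates sending $a$ to $e_1$: for a primitive vector $a$, the binomial $x^a-\zeta$ divides $f$ if and only if
\begin{equation}\label{eq: line sums}
\sum_{j\in\bbZ}\xi_{\alpha+ja}\,\zeta^j=0\qquad\text{for every }\alpha\in\bbZ^n ,
\end{equation}
where $\xi_\alpha=0$ for $\alpha\notin A_d$.

\begin{proposition}\label{prop: cyclotomic}
The probability that the random polynomial \eqref{eq: model} is nonzero and has a cyclotomic factor is at most $\exp(-cd^{n-1}\log d)$.
\end{proposition}
\begin{proof}
Suppose that $x^a-\zeta$ divides $f\neq0$. Then $|a|\leq Cd$, and by \eqref{eq: line sums} $\zeta$ has degree at most $Cd$ over $K$. By \eqref{eq: number fields}, the order $k$ of $\zeta$ satisfies $\varphi(k)\leq Cd$, so $k\leq Cd^2$. Hence there are at most $d^C$ possible pairs $(a,\zeta)$.

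Fix one of them. The lines parallel to $a$ partition $A_d$ into sets of cardinalities $s_1,s_2,\ldots$, each at most $Cd$, and the conditions \eqref{eq: line sums} on different lines are independent. By Lemma~\ref{lemma: anticoncentration}, they all hold with probability at most $\exp(-c\sum_j\log(s_j+1))$. Since $\log(s+1)/s$ is decreasing,
\[
\sum_j\log(s_j+1)\geq\frac{\log(Cd+1)}{Cd}\sum_js_j\geq cd^{n-1}\log d .
\]
Summing over the pairs $(a,\zeta)$ gives the result.
\end{proof}

\subsection{Random forms}

\begin{theorem}\label{thm: forms}
Let $n\geq2$ and let $F\in\bbC[x_0,\dots,x_n]$ be a form of degree $d$ whose coefficients are independent with law $\mu$.
\begin{enumerate}[label=(\roman*)]
\item If $\mu(0)=0$, then $F$ is reducible with probability at most $\exp(-cd^n/(\log d)^4)$.
\item If $\mu(0)>0$, then the probability that $F$ is reducible and not divisible by a variable is at most $\exp(-cd^{n-1}\log d)$. In particular,
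\[
\bbP(F\text{ is reducible})=(n+1+o(1))\,\mu(0)^{\binom{d+n-1}{n-1}} .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The polynomial $f=F(1,x_1,\dots,x_n)$ is of the form \eqref{eq: model}, with $\Delta$ the standard simplex. If $F$ is reducible and not divisible by a variable, then $f$ is nonzero and has at least two irreducible factors in $R$. So it has either two non-cyclotomic factors or a cyclotomic one.

To prove (i), note that $F$ is never divisible by a variable. By Theorem~\ref{thm: main}, it suffices to show that $f$ has no factor $x^a-\zeta$. Set $a_0=-(a_1+\cdots+a_n)$, and choose $j,k\in\{0,\dots,n\}$ with $a_j>0>a_k$. Since $n\geq2$, there is a third index $i$. The line parallel to $a$ through the exponent of $x_i^d$ contains no other exponent of $F$: moving along it makes either the $j$-th or the $k$-th entry negative. Then \eqref{eq: line sums} forces the coefficient of $x_i^d$ to vanish, which is impossible.

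The first part of (ii) follows from Theorem~\ref{thm: main} and Proposition~\ref{prop: cyclotomic}. Let $N_1=\binom{d+n-1}{n-1}$ and $N_2=\binom{d+n-2}{n-2}$. A given variable divides $F$ with probability $\mu(0)^{N_1}$, and two given variables do so with probability $\mu(0)^{2N_1-N_2}$. Since $N_2=o(N_1)$ and $N_1\leq Cd^{n-1}$, the second part follows.
\end{proof}

\subsection{Littlewood polynomials}

Let $h(t)=\sum_{j=0}^{D-1}\pm t^j$ have independent uniform signs, and let $\theta_k$ be the probability that $\Phi_k$ divides $h$. Let $\ell$ be the least prime factor of $D$. The polynomial $\Phi_\ell$ divides $h$ if and only if the sums of the coefficients over the $\ell$ residue classes modulo $\ell$ are all equal. Hence
\begin{equation}\label{eq: theta}
\theta_\ell=2^{-D}\sum_{j=0}^{D/\ell}\binom{D/\ell}{j}^{\ell}.
\end{equation}
Set $\ell'=1$ if $\ell=2$, and $\ell'=2\ell$ otherwise. The substitution $t\mapsto-t$ shows that $\theta_{\ell'}=\theta_\ell$.

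\begin{theorem}\label{thm: littlewood}
Let $n\geq2$ and let $f=\sum\pm x^\alpha$, where $\alpha$ ranges over $\{0,\dots,D-1\}^n$ and the signs are independent and uniform. As $D$ tends to infinity through composite numbers,
\[
\bbP(f\text{ is reducible})=(2n+o(1))\,\theta_\ell^{\,D^{n-1}},
\]
where $\ell$ is the least prime factor of $D$ and $\theta_\ell$ is given by \eqref{eq: theta}. This holds for reducibility both over $\bbQ$ and over $\bbC$.
\end{theorem}

For even $D$ we have $\theta_2=\theta_1=2^{-D}\binom{D}{D/2}$, and Stirling's formula gives the expression stated in the introduction. The proof of Theorem~\ref{thm: littlewood} requires a comparison between the numbers $\theta_k$.

\begin{lemma}\label{lemma: comparison}
As $D$ tends to infinity through composite numbers, the following hold:
\begin{enumerate}[label=(\roman*)]
\item $\theta_\ell\geq(2D)^{-\ell/2}\geq(2D)^{-\sqrt D/2}$, and $\theta_\ell=o(1)$;
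\item $\theta_k=o(\theta_\ell)$, uniformly in $k\notin\{\ell,\ell'\}$;
\item $\Phi_\ell\Phi_{\ell'}$ divides $h$ with probability $o(\theta_\ell)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b(s)=2^{-s}\binom{s}{\lfloor s/2\rfloor}$ be the largest mass of an atom of a sum of $s$ random signs. The function $b$ is non-increasing, and
\[
\frac1{2\sqrt s}\leq b(s)\leq\frac1{\sqrt s},\qquad b(s)=\sqrt{\frac2{\pi s}}\,\bigl(1+O(1/s)\bigr).
\]
Since $D$ is composite, $\ell\leq\sqrt D$. By \eqref{eq: theta}, we have $b(D/\ell)^\ell\leq\theta_\ell\leq b(D/\ell)$, and (i) follows.

If $D$ is odd, the reduction of $h$ modulo $2$ is $(t^D-1)/(t-1)$, which is squarefree and does not vanish at $1$. Write $k=2^jk_0$ with $k_0$ odd. Then $\Phi_k\equiv\Phi_{k_0}^{\varphi(2^j)}$ modulo $2$, and the roots of $\Phi_{k_0}$ in $\overline{\bbF}_2$ have order $k_0$. Therefore $\theta_k=0$ unless $j\leq1$ and $k_0$ is a divisor of $D$ larger than $1$; moreover $\theta_{2k_0}=\theta_{k_0}$. For the same reason, $\Phi_\ell\Phi_{2\ell}$ never divides $h$. If $D$ is even, $\Phi_1\Phi_2$ divides $h$ with probability at most $b(D/2)^2$, whereas $\theta_2=b(D)$. This proves (iii), and shows that in (ii) we may assume that $k\geq3$ if $D$ is even, and that $k$ is a divisor of $D$ larger than $\ell$ if $D$ is odd.

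Write $r=\varphi(k)$. The first $r$ powers of a primitive $k$-th root of unity are linearly independent over $\bbQ$. So, if $\Phi_k$ divides $h$, the sums of the coefficients over the first $r$ residue classes modulo $k$ are determined by the other coefficients. This gives $\theta_k\leq2^{-r}$ for every $k$, and $\theta_k\leq b(\lfloor D/k\rfloor)^r$ for $k\leq D$. We distinguish four cases.
\begin{enumerate}[label=(\arabic*),leftmargin=20pt]
\item Suppose $k>D^{2/3}$. Then $r\geq D^{3/5}$ for large $D$, and $2^{-r}=o(\theta_\ell)$ by (i).
\item Suppose $k\leq D^{2/3}$ and $r\geq4\ell$. Then $\theta_k\leq\lfloor D^{1/3}\rfloor^{-2\ell}$, and by (i)
\[
\theta_k/\theta_\ell\leq\bigl(\sqrt{2D}\,\lfloor D^{1/3}\rfloor^{-2}\bigr)^\ell=o(1).
\]
\item Suppose $r<4\ell$ and $\ell=2$. Then $k$ is bounded and $r\geq2$, so $\theta_k=O(1/D)=o(\theta_2)$.
\item Suppose $r<4\ell$ and $\ell$ is odd. All prime factors of $k$ are at least $\ell$. If $k$ is composite, then $r\geq\ell(\ell-1)$, which forces $\ell=3$ and $k\in\{9,15\}$. If $k$ is prime, then $k=r+1\geq\ell+2$. In every case $r>\ell$, $k\leq5\ell$ and $k-\ell\leq3(r-\ell)$. Since $\ell^2\leq D$, we have
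\[
\Bigl(\frac{b(D/k)}{b(D/\ell)}\Bigr)^{\ell}\leq C\Bigl(\frac k\ell\Bigr)^{\ell/2}\leq Ce^{3(r-\ell)/2}
\qquad\text{and}\qquad b(D/k)\leq\sqrt5\,D^{-1/4}.
\]
Therefore $\theta_k/\theta_\ell\leq b(D/k)^r/b(D/\ell)^\ell\leq C\bigl(e^{3/2}\sqrt5\,D^{-1/4}\bigr)^{r-\ell}=o(1)$.
\end{enumerate}
This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: littlewood}]
Write $\Theta=\theta_\ell^{D^{n-1}}$. By Lemma~\ref{lemma: comparison}(i), $\Theta\geq\exp(-CD^{n-1/2}\log D)$. Apply Theorem~\ref{thm: main} with $\Delta=[0,1]^n$ and $d=D-1$. Since $f$ is not divisible by a variable, the probability that $f$ is reducible over $\bbC$ and has no cyclotomic factor is $o(\Theta)$.

Suppose that $a$ has two nonzero entries $a_i$ and $a_j$. Choose a vertex $\alpha$ of the cube $[0,D-1]^n$ such that moving from $\alpha$ along $a$ leaves the cube in the $i$-th coordinate, and moving along $-a$ leaves it in the $j$-th. The sum \eqref{eq: line sums} at $\alpha$ equals $\pm1$, so $x^a-\zeta$ does not divide $f$. Hence $f$ has a cyclotomic factor if and only if one of the events
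\[
\calB_{i,k}=\{\Phi_k(x_i)\text{ divides }f\}
\]
occurs. In this case, $f$ is reducible over $\bbQ$. It remains to estimate the probability of the union of these events.

The event $\calB_{i,k}$ imposes independent conditions on the $D^{n-1}$ lines parallel to the $i$-th axis, so $\bbP(\calB_{i,k})=\theta_k^{D^{n-1}}$. This vanishes unless $\varphi(k)<D$, which leaves at most $CD^2$ values of $k$. By Lemma~\ref{lemma: comparison}(ii), the events with $k\notin\{\ell,\ell'\}$ have total probability at most $CD^22^{-D}\Theta=o(\Theta)$.

Each of the remaining $2n$ events has probability $\Theta$. We show that their pairwise intersections have probability $o(\Theta)$. For $\calB_{i,\ell}\cap\calB_{i,\ell'}$, this follows from Lemma~\ref{lemma: comparison}(iii). Let $i\neq j$ and $k,k'\in\{\ell,\ell'\}$. Conditionally on $\calB_{i,k}$, the coefficient vectors on the lines parallel to the $i$-th axis are independent, and the law of each is invariant under a global change of sign. A line parallel to the $j$-th axis meets $D$ distinct such lines, so its coefficients are still independent uniform signs. Therefore
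\[
\bbP(\calB_{j,k'}\mid\calB_{i,k})\leq\theta_\ell=o(1).
\]
The theorem follows by inclusion-exclusion.
\end{proof}

\begin{remark}\label{rmk: prime}
The hypothesis that $D$ is composite cannot be removed. If $D$ is an odd prime, the argument above shows that the only possible cyclotomic factors are those of $\Phi_D(\pm x_i)$, and $\theta_D=2^{1-D}$. For $n=2$, they occur with probability at most $4\cdot2^{D-D^2}$, whereas $f$ is of the form $h_1(x_1)h_2(x_2)$ with the larger probability $2^{2D-1-D^2}$. For prime $D$ and any $n\geq2$, Theorem~\ref{thm: main} and Remark~\ref{rmk: optimal} place the probability of reducibility between $2^{-D^n}$ and $\exp(-cD^n/(\log D)^4)$. We do not know its asymptotic value.
\end{remark}

We do not expect the logarithmic factor in Theorem~\ref{thm: main} to be necessary. It arises only in Proposition~\ref{prop: dissociated}, and three of its four powers come from Theorem~\ref{thm: amoroso david}. We propose the following.

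\begin{conjecture}
Let $f$ be as in \eqref{eq: model}, where $\mu$ is now any probability measure on $\bbC$ which is not a point mass. The probability that $f$ has two non-cyclotomic irreducible factors is at most $\exp(-cd^n)$.
\end{conjecture}

Our argument does not cover arbitrary complex laws: Lemma~\ref{lemma: adapted exists} fails if the field generated by the coefficients contains $\omega_m$ for every $m\in\calP_d$.

\begin{thebibliography}{BBB+18}

\bibitem[AD00]{AD00}
F.~Amoroso and S.~David.
\newblock Minoration de la hauteur normalis\'ee des hypersurfaces.
\newblock {\em Acta Arith.}, 92(4):339--366, 2000.

\bibitem[BBB+18]{BBB18}
C.~Borst, E.~Boyd, C.~Brekken, S.~Solberg, M.~M. Wood, and P.~M. Wood.
\newblock Irreducibility of random polynomials.
\newblock {\em Exp. Math.}, 27(4):498--506, 2018.

\bibitem[BK17]{BK17}
L.~Bary-Soroker and G.~Kozma.
\newblock Is a bivariate polynomial with $\pm1$ coefficients irreducible? Very likely!
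\newblock {\em Int. J. Number Theory}, 13(4):933--936, 2017.

\bibitem[BKK23]{BKK23}
L.~Bary-Soroker, D.~Koukoulopoulos, and G.~Kozma.
\newblock Irreducibility of random polynomials: general measures.
\newblock {\em Invent. Math.}, 233:1041--1120, 2023.

\bibitem[BS25]{BS25}
T.~Browning and W.~Sawin.
\newblock Random Diophantine equations of large degree.
\newblock {\em arXiv:2510.26191}, 2025.

\bibitem[BV19]{BV19}
E.~Breuillard and P.~P. Varj\'u.
\newblock Irreducibility of random polynomials of large degree.
\newblock {\em Acta Math.}, 223(2):195--249, 2019.

\bibitem[Dob79]{Dob79}
E.~Dobrowolski.
\newblock On a question of Lehmer and the number of irreducible factors of a polynomial.
\newblock {\em Acta Arith.}, 34(4):391--401, 1979.

\bibitem[EW99]{EW99}
G.~Everest and T.~Ward.
\newblock {\em Heights of polynomials and entropy in algebraic dynamics}.
\newblock Universitext. Springer, 1999.

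\bibitem[Kog26]{Kog26}
C.~Kogler.
\newblock The Odlyzko--Poonen conjecture on irreducibility of random polynomials.
\newblock {\em arXiv:2609.26771}, 2026.

\bibitem[Kon99]{Kon99}
S.~V. Konyagin.
\newblock On the number of irreducible polynomials with $0,1$ coefficients.
\newblock {\em Acta Arith.}, 88(4):333--350, 1999.

\bibitem[OP93]{OP93}
A.~M. Odlyzko and B.~Poonen.
\newblock Zeros of polynomials with $0,1$ coefficients.
\newblock {\em Enseign. Math.}, 39:317--348, 1993.

\bibitem[OS26]{OS26}
K.~Ono and A.~Swaminathan.
\newblock On a conjecture of Browning and Sawin on random hypersurfaces with sign coefficients.
\newblock {\em arXiv:2609.18879}, 2026.

\bibitem[Rog61]{Rog61}
B.~A. Rogozin.
\newblock An estimate for concentration functions.
\newblock {\em Theory Probab. Appl.}, 6(1):94--97, 1961.

\end{thebibliography}

\end{document}
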